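\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\newtheorem{theo}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ds}{\partial^{\sigma}}

\title{The gamma smart path for every shape parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arras and Swan proved a De Bruijn identity for the gamma-$(\alpha,\lambda)$ target when $\alpha\geq1/2$ and a moment of order $\alpha+4$ is finite. We show that its integrated form holds for every $\alpha>0$ and every pair of initial laws, with no hypothesis, and that a first moment is necessary and sufficient for its differential form. We then carry both of their applications to all $\alpha>0$ with optimal constants. The logarithmic Sobolev inequality with constant $1/\lambda$, which is false in general for $\alpha<1/2$, holds for every $\alpha$ as soon as the mean is at most $e$ times that of the target. The HSI inequality holds for every $\alpha$, and its best prefactor is exactly $\max(1/2,1/(4\alpha))$.
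\end{abstract}

\section{Introduction}

By Pinsker's inequality, an upper bound on the relative entropy $D(X\|Y)$ between the laws of two random variables is also a bound on their total variation distance. For a Gaussian target, such bounds usually start from De Bruijn's formula, which expresses $D$ as an integral of Fisher informations along the path $\sqrt tX+\sqrt{1-t}Z$ (see \cite{Barron,CS}). The same formula leads to the logarithmic Sobolev inequality (LSI) and to the HSI inequality of Ledoux, Nourdin and Peccati \cite{LNP}.

Consider now the gamma target
\[
\gamma_{\alpha,\lambda}(u)=\frac{\lambda^\alpha}{\Gamma(\alpha)}u^{\alpha-1}e^{-\lambda u},\qquad u>0.
\]
The associated Fisher information of a random variable with Lebesgue density $f\gamma_{\alpha,\lambda}$ is $J(X)=\E[X(\log f)'(X)^2]$. The $\Gamma$-calculus gives a De Bruijn formula for densities in the Dirichlet domain \cite[Proposition 5.2.2]{BGL}. Arras and Swan \cite{AS} constructed an explicit path $(X_\tau)_{0<\tau<1}$ from $\gamma_{\alpha,\lambda}$ to $X$ and proved
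\begin{equation}\label{eq:AS}
\frac{d}{d\tau}D(X_\tau\|\gamma_{\alpha,\lambda})=\frac{J(X_\tau)}{\lambda\tau},\qquad
D(X\|\gamma_{\alpha,\lambda})=\int_0^1\frac{J(X_\tau)}{\lambda\tau}\,d\tau .
\end{equation}
From this they derived Bakry's inequality $D\leq J/\lambda$ \cite{Bakry} and a new HSI inequality. Their results leave two questions.
\begin{enumerate}
\item They assume $\E[X^{\alpha+4}]<\infty$ and, for the second formula in \eqref{eq:AS} and the HSI inequality, $\E[X]=\alpha/\lambda$. The moment assumption is kept in the sequel \cite{AS2}. What is really needed?
\item They assume $\alpha\geq1/2$. Below this value the curvature of the Laguerre operator is unbounded from below, and the best LSI constant blows up logarithmically as $\alpha\to0$ (Miclo \cite{Miclo}). What survives for $\alpha<1/2$, and with which constants?
\end{enumerate}
We answer both. Throughout, $\alpha>0$ and $\lambda>0$ are arbitrary, and
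\[
\kappa=\min(1,2\alpha),\qquad m=1-2\alpha .
\]

\subsection{Overview of the results}

Our main result (Theorem \ref{thm:DB}) is that any two nonnegative random variables satisfy
\[
D(X\|Y)=\int_0^1\frac{J(X_\tau\|Y_\tau)}{\lambda\tau}\,d\tau\qquad\text{in }[0,\infty],
\]
where $J(\cdot\|\cdot)$ is the relative Fisher information. For $Y\sim\gamma_{\alpha,\lambda}$ this is the second formula in \eqref{eq:AS}. The first formula holds at every $\tau$ if $\E[X]<\infty$. If $\E[X]=\infty$, both $D(X_\tau\|\gamma_{\alpha,\lambda})$ and $J(X_\tau)$ are infinite for every $\tau$ (Theorem \ref{thm:local}).

The first application concerns the LSI. For $\alpha<1/2$ the inequality $D\leq J/\lambda$ is false. We prove (Theorem \ref{thm:LSI}) that nevertheless, for every $\alpha>0$,
\[
\E[X]\leq e\,\frac\alpha\lambda\quad\Longrightarrow\quad D(X\|\gamma_{\alpha,\lambda})\leq\frac1\lambda J(X).
\]
The constant $1/\lambda$ is optimal. Thus the blow-up found by Miclo disappears entirely under the usual normalization $\E[X]=\alpha/\lambda$. The proof lets the square root of the density evolve, and uses the LSI of parameter $\alpha+1$.

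The second application concerns the Stein discrepancy $S$ of \cite{AS}. We prove (Theorem \ref{thm:HSI}) that, for every $\alpha>0$ and with no moment condition,
\[
D(X\|\gamma_{\alpha,\lambda})\leq\frac{S^2(X)}{2\kappa}\log\Big(1+\frac{2J(X)}{\lambda S^2(X)}\Big),
\]
and that $1/(2\kappa)$ is optimal for every $\alpha$. So the prefactor $1/2$ of \cite{AS} is the best one for $\alpha\geq1/2$, and their inequality is false for every $\alpha<1/2$. The new ingredient is a second order gradient bound for the Laguerre semigroup that does not rest on curvature.

\subsection{Structure of the paper}

Section \ref{sec:path} recalls the path and establishes the gradient bounds. Section \ref{sec:Fisher} studies the Fisher information along the path. The De Bruijn identities are proved in Section \ref{sec:DB}, the LSI in Section \ref{sec:LSI} and the HSI inequality in Section \ref{sec:HSI}. The Appendix contains the estimates on Bessel functions.

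\section{The gamma interpolation}\label{sec:path}

\begin{defi}[Gamma smart path, \cite{AS}]
Let $X\geq0$ and $\tau\in(0,1)$. Given $X$, let $K$ be Poisson with mean $\lambda\tau X/(1-\tau)$. Given $(X,K)$, let $X_\tau$ have law $\gamma_{\alpha+K,\lambda/(1-\tau)}$. We set $X_1=X$.
\end{defi}

Replacing $X$ by $\lambda X$ reduces all our statements to $\lambda=1$. \emph{Outside definitions and statements of theorems we take $\lambda=1$}, and we write $\gamma_\alpha=\gamma_{\alpha,1}$ for both the density and the measure. Given $X=x$, the density of $X_\tau$ with respect to $\gamma_\alpha$ is the Hille--Hardy kernel
\begin{equation}\label{eq:kernel}
G_\tau(x,u)=(1-\tau)^{-\alpha}e^{-\frac{\tau(x+u)}{1-\tau}}F\Big(\frac{\tau xu}{(1-\tau)^2}\Big),\qquad F(w)=\sum_{k\geq0}\frac{\Gamma(\alpha)\,w^k}{k!\,\Gamma(\alpha+k)}.
\end{equation}
Thus $P_\tau\psi(x)=\int G_\tau(x,u)\psi(u)\,d\gamma_\alpha(u)$ is the Laguerre semigroup at time $-\log\tau$. Its generator is symmetric in $L^2(\gamma_\alpha)$ and reads
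\[
\cL=x\partial^2+(\alpha-x)\partial=(\ds)^2+(\alpha-\tfrac12-x)\partial,\qquad \ds=\sqrt x\,\partial .
\]
We use the following standard facts. One has $P_\tau P_{\tau'}=P_{\tau\tau'}$ and $\tau\partial_\tau G_\tau=-\cL G_\tau$ in either variable. The operator $P_\tau$ multiplies the Laguerre polynomial of degree $k$ by $\tau^k$. Finally $\E[X_\tau]=(1-\tau)\alpha+\tau\E[X]$, and $X_\tau\to X$ in law as $\tau\to1$.

\begin{lem}\label{lem:reg}
For every $X\geq0$, the density $f_\tau(u)=\E[G_\tau(X,u)]$ of $X_\tau$ with respect to $\gamma_\alpha$ is positive and smooth on $(0,1)\times[0,\infty)$, and $\tau\partial_\tau f_\tau=-\cL f_\tau$. As $\tau\to0$, $f_\tau\to1$ uniformly on compact subsets of $[0,\infty)$.
\end{lem}

\begin{proof}
Each derivative of $F$ is $O(e^{3\sqrt w})$. Hence each derivative of $G_\tau(x,u)$ in $(\tau,u)$ decays exponentially in $x$, locally uniformly in $(\tau,u)$, and we may differentiate under the expectation. Next,
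\[
f_\tau(u)=(1-\tau)^{-\alpha}e^{-\frac{\tau u}{1-\tau}}\,\E\Big[\frac{\Gamma(\alpha)}{\Gamma(\alpha+K)}\Big(\frac u{1-\tau}\Big)^K\Big].
\]
The variable in brackets is uniformly bounded for $\tau\leq1/2$ and bounded $u$. It equals $1$ on $\{K=0\}$, whose probability tends to $1$.
\end{proof}

Let $I_\nu$ be the modified Bessel function of the first kind and let $\cR=I_\alpha/I_{\alpha-1}$. Put $r=\sqrt{2\tau x/(1-\tau)}$. Given $X=x>0$, the variable $s=\sqrt{2X_\tau/(1-\tau)}$ has Lebesgue density
\[
p(r,s)=r^{1-\alpha}s^\alpha e^{-(r^2+s^2)/2}I_{\alpha-1}(rs).
\]
We write $\E_r$ for the corresponding expectation. The next lemma is proved in the Appendix.

\begin{lem}\label{lem:Bessel}
(i) For all $\alpha>0$ and $z>0$, $\cR(z)^2\leq1/\kappa$.

(ii) If $\alpha<1/2$, then $\E_r\big[\big(s-(r-m/r)\cR(rs)\big)^2\big]\leq1/\kappa$ for all $r>0$.
\end{lem}

Let $\cD$ be the set of smooth functions on $[0,\infty)$ that are constant near $0$ and vanish near $\infty$. For $\psi\in\cD$, formula \eqref{eq:kernel} shows that $P_\tau\psi$ is smooth on $[0,\infty)$ and decays exponentially with all its derivatives. Moreover $P_\tau\cL\psi=\cL P_\tau\psi$.

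\begin{prop}\label{prop:grad}
For all $\alpha>0$, $\tau\in(0,1)$ and $\psi\in\cD$, we have on $(0,\infty)$
\[
(\ds P_\tau\psi)^2\leq\frac\tau\kappa\,P_\tau\big((\ds\psi)^2\big),\qquad
\big((\ds)^2P_\tau\psi\big)^2\leq\frac{\tau^2}{2\kappa(1-\tau)}\,P_\tau\big((\ds\psi)^2\big).
\]
\end{prop}

\begin{proof}
Put $\tilde\psi(s)=\psi((1-\tau)s^2/2)$ and $\varphi(r)=\E_r[\tilde\psi(s)]=P_\tau\psi(x)$. We have $\ds_x=\sqrt{\tau/(2(1-\tau))}\,\partial_r$ and $\tilde\psi'=\sqrt{2(1-\tau)}\,\ds\psi$. So the claim is that $\varphi'(r)^2$ and $\varphi''(r)^2$ are both at most $\kappa^{-1}\E_r[\tilde\psi'(s)^2]$.

Let $q(r,s)=p(r,s)\cR(rs)$. The identities $(z^{1-\alpha}I_{\alpha-1})'=z^{1-\alpha}I_\alpha$ and $(z^\alpha I_\alpha)'=z^\alpha I_{\alpha-1}$ give
\[
\partial_rp=sq-rp=-\partial_sq,\qquad \partial_rq=sp-(r-m/r)q .
\]
Since $q(r,0)=0$, an integration by parts yields
\[
\varphi'(r)=\E_r[\cR(rs)\tilde\psi'(s)],\qquad
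\varphi''(r)=\E_r\big[\big(s-(r-m/r)\cR(rs)\big)\tilde\psi'(s)\big].
\]
The first of these is a form of the classical intertwining of Bessel semigroups (compare \cite{EA}). The Cauchy--Schwarz inequality and Lemma \ref{lem:Bessel} now give the first bound for all $\alpha$, and the second for $\alpha<1/2$.

For $\alpha\geq1/2$ we argue as in \cite{AS}. The variable $s$ is distributed as $\sqrt{(r+Z)^2+\xi}$, where $Z$ is standard normal and $\xi$ is an independent $\chi^2_{2\alpha-1}$ variable ($\xi=0$ if $\alpha=1/2$). Hence $\varphi'(r)=\E[\frac{r+Z}s\tilde\psi'(s)]$, and Gaussian integration by parts gives $\varphi''(r)=\E[Z\frac{r+Z}s\tilde\psi'(s)]$. We conclude by Cauchy--Schwarz, since $|r+Z|\leq s$.
\end{proof}

\section{Fisher information along the path}\label{sec:Fisher}

\begin{defi}
If $X$ has density $U^2$ with respect to $\gamma_{\alpha,\lambda}$, with $U\geq0$ locally absolutely continuous on $(0,\infty)$, we set
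\[
J(X)=4\cE(U),\qquad\cE(U)=\int xU'(x)^2\,d\gamma_{\alpha,\lambda}(x).
\]
Otherwise $J(X)=\infty$. If $X$ and $Y$ have smooth positive densities $f$ and $h$ on $(0,\infty)$, we set $J(X\|Y)=\E[X(\log(f/h))'(X)^2]$.
\end{defi}

\begin{lem}\label{lem:approx}
Let $X$ have density $U^2$ as above, with $J(X)<\infty$. There are polynomials $U_k$ such that $U_k\to U$ in $L^2(\gamma_\alpha)$ and in $L^2(\gamma_{\alpha+1})$, and $\cE(U-U_k)\to0$. Moreover
\begin{equation}\label{eq:mean}
\E[X]\leq2\alpha+J(X),
\end{equation}
and for every $\Psi\in C^2([0,\infty))$ with $\Psi'$ and $\Psi''$ bounded,
\begin{equation}\label{eq:ibp}
-\E[\cL\Psi(X)]=2\int xUU'\Psi'\,d\gamma_\alpha\leq J(X)^{1/2}\,\E[(\ds\Psi(X))^2]^{1/2}.
\end{equation}
\end{lem}

\begin{proof}
Let $Q$ be a polynomial and $B=x\gamma_\alpha UQ'$. Both $B'=(xU'Q'+U\cL Q)\gamma_\alpha$ and $B/x$ are Lebesgue integrable, so $B$ tends to $0$ at $0$ and at $\infty$. Therefore $\int xU'Q'\,d\gamma_\alpha=-\int U\cL Q\,d\gamma_\alpha$.

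Let $U_k$ be the partial sums of the Laguerre expansion of $U$. The derivatives of the nonconstant Laguerre polynomials form an orthogonal basis of $L^2(\gamma_{\alpha+1})$, and $x\gamma_\alpha=\alpha\gamma_{\alpha+1}$. By the preceding identity, the $U_k'$ are the partial sums of $U'$ in this basis. Hence $\cE(U-U_k)\to0$.

A polynomial $V$ satisfies $\int(x-\alpha)V^2d\gamma_\alpha=2\int xVV'd\gamma_\alpha$, and so
\[
\int xV^2\,d\gamma_\alpha\leq2\alpha\int V^2\,d\gamma_\alpha+4\cE(V).
\]
This gives the convergence in $L^2(\gamma_{\alpha+1})$ and \eqref{eq:mean}. The equality in \eqref{eq:ibp} holds with $U_k^2$ in place of $U^2$ and passes to the limit.
\end{proof}

For the smooth density $f_\tau$ we have $-\E[\cL\psi(X_\tau)]=\E[X_\tau(\log f_\tau)'(X_\tau)\psi'(X_\tau)]$ for $\psi\in\cD$, and $\psi'$ ranges over $C_c^\infty((0,\infty))$. By duality in $L^2$,
\begin{equation}\label{eq:dual}
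J(X_\tau)^{1/2}=\sup\big\{-\E[\cL P_\tau\psi(X)]\ :\ \psi\in\cD,\ \E[(\ds\psi(X_\tau))^2]\leq1\big\}.
\end{equation}

\begin{prop}\label{prop:Fisher}
(i) For every $X\geq0$ and $\tau\in(0,1)$, $J(X_\tau)\leq\tau J(X)/\kappa$.

(ii) If $\E[X]<\infty$, then $\tau\mapsto J(X_\tau)$ is continuous on $(0,1)$, and
\[
J(X_\tau)\leq\frac{2\tau}{(1-\tau)^2}\Big(\frac{\E[X]}\kappa+\E[X_\tau]\Big).
\]
\end{prop}

\begin{proof}
For (i), combine \eqref{eq:dual}, inequality \eqref{eq:ibp} with $\Psi=P_\tau\psi$, and Proposition \ref{prop:grad}.

For (ii), put $z=2\sqrt{\tau xu}/(1-\tau)$. By \eqref{eq:kernel},
\[
\sqrt u\,\partial_u\log G_\tau(x,u)=\frac{\sqrt{\tau x}\,\cR(z)-\tau\sqrt u}{1-\tau}.
\]
Cauchy--Schwarz and Lemma \ref{lem:Bessel}(i) give
\[
\frac{uf_\tau'(u)^2}{f_\tau(u)}\leq\frac{2\tau}{(1-\tau)^2}\,\E\Big[\Big(\frac X\kappa+u\Big)G_\tau(X,u)\Big].
\]
Both sides are continuous in $\tau$. The $\gamma_\alpha$-integral of the right side is the announced bound, which is also continuous in $\tau$. The generalized dominated convergence theorem then gives the continuity of $J(X_\tau)$.
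\end{proof}

For the examples we recall two standard properties of a mixture $\nu=(1-\varepsilon)\nu_0+\varepsilon\nu_1$. With $\mathsf h$ the binary entropy,
\begin{equation}\label{eq:mix}
\begin{aligned}
J(\nu)&\leq(1-\varepsilon)J(\nu_0)+\varepsilon J(\nu_1),\\
D(\nu\|\gamma_\alpha)&\geq(1-\varepsilon)D(\nu_0\|\gamma_\alpha)+\varepsilon D(\nu_1\|\gamma_\alpha)-\mathsf h(\varepsilon).
\end{aligned}
\end{equation}

\section{A De Bruijn identity without assumptions}\label{sec:DB}

\begin{theo}\label{thm:DB}
Let $\alpha,\lambda>0$ and let $X,Y$ be arbitrary nonnegative random variables. For every $b\in(0,1]$,
\[
D(X_b\|Y_b)=\int_0^b\frac{J(X_\tau\|Y_\tau)}{\lambda\tau}\,d\tau\qquad\text{in }[0,\infty].
\]
\end{theo}

\begin{rem}
When $Y$ is stationary and the initial entropy is finite, identities of this kind belong to the general theory of entropy dissipation (see \cite{BGL,AGS}). Here the second law is arbitrary, and neither side is assumed finite. For Gaussian noise, identities with two moving laws go back to Verd\'u \cite{Verdu}; Klartag and Ordentlich \cite{KO} prove one assuming finite relative entropy and a fourth moment.
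\end{rem}

\noindent\textbf{Proof of Theorem \ref{thm:DB}, part I: a localized identity.}
Let $f_\tau$ and $h_\tau$ be the densities of $X_\tau$ and $Y_\tau$ with respect to $\gamma_\alpha$. Define the nonnegative functions
\[
\Phi_\tau=f_\tau\log\frac{f_\tau}{h_\tau}-f_\tau+h_\tau,\qquad j_\tau=uf_\tau\Big(\frac{f_\tau'}{f_\tau}-\frac{h_\tau'}{h_\tau}\Big)^2 .
\]
Their $\gamma_\alpha$-integrals are $D_\tau:=D(X_\tau\|Y_\tau)$ and $J_\tau:=J(X_\tau\|Y_\tau)$. By data processing, $D_\tau$ is nondecreasing on $(0,1]$. Lemma \ref{lem:reg} and the chain rule give $(\tau\partial_\tau+\cL)\Phi_\tau=j_\tau$.

Fix $0<a<b<1$. For $\tau\in[a,b]$ we use the moving cutoff
\[
\chi_{a,\tau}(u)=\omega(y),\qquad y=\frac{a(u-\alpha)}\tau,\qquad\omega(y)=(1-y)_+^3 .
\]
It is $C^2$, it is supported in $[0,\alpha+\tau/a]$, and it is bounded by $(1+\alpha)^3$ because $y\geq-\alpha$. It tends pointwise to $1$ as $a\to0$. Since $(\tau\partial_\tau-\cL)y=0$,
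\[
(\tau\partial_\tau-\cL)\chi_{a,\tau}=-\frac{a^2u}{\tau^2}\,\omega''(y)\leq0 .
\]
Put $H_a(\tau)=\int\chi_{a,\tau}\Phi_\tau\,d\gamma_\alpha$. We differentiate and move $\cL$ onto the cutoff. The boundary terms at $0$ carry a factor $u^\alpha$ and vanish. Integrating in $\tau$, we get
\begin{equation}\label{eq:loc}
H_a(b)+R_a=H_a(a)+\int_a^b\!\!\int\chi_{a,\tau}\,j_\tau\,d\gamma_\alpha\,\frac{d\tau}\tau,\qquad
R_a=\int_a^b\!\!\int\frac{a^2u}{\tau^2}\omega''(y)\Phi_\tau\,d\gamma_\alpha\,\frac{d\tau}\tau\geq0 .
\end{equation}

\noindent\textbf{Proof of Theorem \ref{thm:DB}, part II: removing the cutoff.}
The function $\chi_{a,a}=\omega(u-\alpha)$ does not depend on $a$. By Lemma \ref{lem:reg}, $\Phi_a\to0$ locally uniformly, so $H_a(a)\to0$ as $a\to0$.

Suppose that $\int_0^bJ_\tau\,d\tau/\tau<\infty$. Drop $R_a$ in \eqref{eq:loc}, and use Fatou's lemma on the left and dominated convergence on the right. This gives $D_b\leq\int_0^bJ_\tau\,d\tau/\tau$.

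Suppose that $D_b<\infty$. Then $H_a(b)\to D_b$ by dominated convergence. On the support of the cutoff, $\omega''(y)\leq6(1+\alpha)$ and $au/\tau\leq1+\alpha$. The substitution $\tau=at$ gives
\[
R_a\leq6(1+\alpha)^2\int_1^{b/a}\Big(\int_0^{\alpha+t}\Phi_{at}\,d\gamma_\alpha\Big)\frac{dt}{t^2}.
\]
The inner integral is at most $D_b$, and it tends to $0$ for each fixed $t$. Hence $R_a\to0$, and Fatou's lemma in \eqref{eq:loc} gives $\int_0^bJ_\tau\,d\tau/\tau\leq D_b$.

These two implications prove the theorem for $b<1$, whether or not the two sides are finite. Finally, $D_b\leq D_1$, and $\liminf_{b\to1}D_b\geq D_1$ by joint lower semicontinuity of relative entropy (this last step is as in \cite{CS,AS}). Monotone convergence settles the case $b=1$. \qed

\begin{theo}\label{thm:local}
Let $\alpha,\lambda>0$ and $X\geq0$. If $\E[X]<\infty$, then $\tau\mapsto D(X_\tau\|\gamma_{\alpha,\lambda})$ is finite and $C^1$ on $(0,1)$, and
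\[
\frac d{d\tau}D(X_\tau\|\gamma_{\alpha,\lambda})=\frac{J(X_\tau)}{\lambda\tau}.
\]
If $\E[X]=\infty$, then $D(X_\tau\|\gamma_{\alpha,\lambda})=J(X_\tau)=\infty$ for all $\tau\in(0,1)$.
\end{theo}

\begin{proof}
Apply Theorem \ref{thm:DB} with $Y\sim\gamma_\alpha$. If $\E[X]<\infty$, the integrand is continuous, and bounded near $0$, by Proposition \ref{prop:Fisher}(ii). If $\E[X]=\infty$, then $\E[X_\tau]=\infty$, and the integrand is identically infinite by \eqref{eq:mean}.
\end{proof}

\section{The sharp LSI under a condition on the mean}\label{sec:LSI}

Theorem \ref{thm:DB} and Proposition \ref{prop:Fisher}(i) give $D\leq J/\kappa$. Applying this with parameter $\alpha+1$, we recover Bakry's inequality: for every polynomial $w$,
\begin{equation}\label{eq:Bakry}
\operatorname{Ent}_{\gamma_{\alpha+1}}(w^2)\leq4\int xw'^2\,d\gamma_{\alpha+1},
\end{equation}
where $\operatorname{Ent}_\nu(g)=\int g\log g\,d\nu-\int g\,d\nu\,\log\int g\,d\nu$. From it we deduce the following.

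\begin{theo}\label{thm:LSI}
Let $\alpha,\lambda>0$ and let $X$ have density $U^2$ with respect to $\gamma_{\alpha,\lambda}$, with $U\geq0$ and $J(X)<\infty$. Put $\theta=\max(1,\lambda\E[X]/\alpha)$ and $A=(\int U\,d\gamma_{\alpha,\lambda})^2\in(0,1]$. For every $c\geq1$,
\begin{equation}\label{eq:deficit}
\frac c\lambda J(X)-D(X\|\gamma_{\alpha,\lambda})\geq(4c-3-\log\theta)(1-A)-A\log A .
\end{equation}
Consequently, every $X\geq0$ with $\E[X]\leq e\alpha/\lambda$ satisfies
\begin{equation}\label{eq:LSI}
D(X\|\gamma_{\alpha,\lambda})\leq\frac1\lambda J(X),\qquad D(X_\tau\|\gamma_{\alpha,\lambda})\leq\tau D(X\|\gamma_{\alpha,\lambda})\quad(0<\tau<1).
\end{equation}
For every $\alpha$, the constant $1/\lambda$ is optimal, even among variables of mean $\alpha/\lambda$.
\end{theo}

\begin{rem}
Some condition is needed for every $\alpha<1/2$. If $X$ has density proportional to $e^{2a\sqrt x}\gamma_\alpha(x)$, then $J(X)=a^2$, while Laplace's method gives $D(X\|\gamma_\alpha)=a^2+(1-2\alpha)\log a+O(1)$ as $a\to\infty$.
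\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:LSI}]
We first prove \eqref{eq:deficit} for a polynomial $V$, of any sign, with $\int V^2d\gamma_\alpha=1$. Here $A=(\int Vd\gamma_\alpha)^2$ and $\theta=\max(1,\int V^2d\gamma_{\alpha+1})$. Let $V_t=P_{e^{-t}}V$ and $w_t=V_t'$. These are polynomials of bounded degree, and the coefficients of $V_t$ converge to those of the constant $\int Vd\gamma_\alpha$. Put
\[
M(t)=\int V_t^2\,d\gamma_\alpha,\qquad B(t)=\int V_t^2\,d\gamma_{\alpha+1},\qquad\Delta(t)=4c\,\cE(V_t)-\int V_t^2\log V_t^2\,d\gamma_\alpha .
\]
Then $M'=-2\cE(V_t)=-2\alpha\int w_t^2\,d\gamma_{\alpha+1}$, so $M$ decreases from $1$ to $A$. Since $2V_t\cL V_t\leq\cL(V_t^2)$ and $\cL x=\alpha-x$,
\[
B'\leq\frac1\alpha\int(\alpha-x)V_t^2\,d\gamma_\alpha=M-B\leq1-B .
\]
Hence $B(t)\leq\theta$ for all $t$.

Differentiating $\partial_tV_t=\cL V_t$ in $x$ gives $\partial_tw_t=\cL^+w_t-w_t$, where $\cL^+$ is the Laguerre operator of parameter $\alpha+1$. Also, $V_t(\log V_t^2+1)$ is locally absolutely continuous in $x$, with derivative $w_t(\log V_t^2+3)$. Integration by parts therefore gives
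\begin{align*}
\frac d{dt}\cE(V_t)&=-2\alpha\int(xw_t'^2+w_t^2)\,d\gamma_{\alpha+1},\\
\frac d{dt}\int V_t^2\log V_t^2\,d\gamma_\alpha&=-2\alpha\int w_t^2(\log V_t^2+3)\,d\gamma_{\alpha+1}.
\end{align*}
By Jensen's inequality and \eqref{eq:Bakry},
\[
\int w_t^2\log V_t^2\,d\gamma_{\alpha+1}\leq\operatorname{Ent}_{\gamma_{\alpha+1}}(w_t^2)+\log B(t)\int w_t^2\,d\gamma_{\alpha+1}\leq\int\big(4xw_t'^2+w_t^2\log\theta\big)\,d\gamma_{\alpha+1}.
\]
As $c\geq1$, we obtain $-\Delta'\geq-(4c-3-\log\theta)M'$. We integrate over $(0,\infty)$ and use $\Delta(\infty)=-A\log A$. This is \eqref{eq:deficit} for $V$.

For general $U$, apply this to the normalized polynomials of Lemma \ref{lem:approx}. The quantities $\cE$, $A$ and $\theta$ converge, and Fatou's lemma along a subsequence handles the entropy.

Taking $c=1$ gives the first inequality in \eqref{eq:LSI}. The condition on the mean is inherited by $X_\tau$. So Theorem \ref{thm:local} shows that $D(X_\tau\|\gamma_\alpha)/\tau$ is nondecreasing, and letting $\tau\to1$ gives the second inequality.

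For optimality, note that $J(\gamma_{\alpha,\ell})=\alpha(\ell-2+1/\ell)$ and $D(\gamma_{\alpha,\ell}\|\gamma_\alpha)=\alpha(\log\ell+1/\ell-1)$. Fix $\ell>1$ and consider $(1-\varepsilon)\gamma_{\alpha,\ell}+\varepsilon\gamma_{\alpha,\delta}$, where $(1-\varepsilon)/\ell+\varepsilon/\delta=1$. This law has mean $\alpha$, and $\delta$ is of order $\varepsilon$. By \eqref{eq:mix}, as $\varepsilon\to0$,
\[
\limsup J\leq\alpha(\ell-1),\qquad\liminf D\geq\alpha\log\ell .
\]
The ratio $\log\ell/(\ell-1)$ tends to $1$ as $\ell\downarrow1$.
\end{proof}

The same estimate controls the LSI constant when the mean is free. The logarithmic growth below is Miclo's result \cite{Miclo}; we record the explicit remainder that \eqref{eq:deficit} provides.

\begin{cor}
For $\alpha\leq1/2$, the best constant $C(\alpha)$ in $D(X\|\gamma_\alpha)\leq C(\alpha)J(X)$ satisfies
\[
\tfrac14\log(1/\alpha)\leq C(\alpha)\leq\tfrac14\log(1/\alpha)+\tfrac54 .
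\]
\end{cor}

\begin{proof}
For $X\sim\gamma_{\alpha+2}$ we have $J=4/(\alpha+1)$ and $\E[\log X]\geq-\log\E[1/X]=\log(\alpha+1)$. Hence $D\geq\log(1/\alpha)$, which gives the lower bound.

For the upper bound, \eqref{eq:mean} gives $\theta\leq(1+J)/\alpha$. If $J\leq4$, take $4c=3+\log(5/\alpha)$ in \eqref{eq:deficit}. If $J>4$, take $c=1$ to get $D\leq J+\log(1+J)-1+\log(1/\alpha)$, and use $\log(1+J)-1\leq J/4$.
\end{proof}

\section{The HSI inequality with its optimal prefactor}\label{sec:HSI}

\begin{defi}[\cite{AS}]
Let $X>0$ almost surely. A function $T$ with $\E[T(X)^2]<\infty$ is a Stein kernel of $X$ if, for all $\phi\in C_c^\infty((0,\infty))$,
\begin{equation}\label{eq:Stein}
\E\big[(\lambda X-\alpha+\tfrac12)\phi(X)\big]=\E\big[T(X)\big(X\phi'(X)+\tfrac12\phi(X)\big)\big].
\end{equation}
The Stein discrepancy $S^2(X)$ is the infimum of $\E[(T(X)-1)^2]$ over all Stein kernels.
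\end{defi}

\begin{prop}\label{prop:Stein}
For all $\alpha>0$ and $\tau\in(0,1)$, $\displaystyle J(X_\tau)\leq\frac{\tau^2}{2\kappa(1-\tau)}S^2(X)$.
\end{prop}

\begin{proof}
Let $T$ be a Stein kernel, $\psi\in\cD$ and $\Psi=P_\tau\psi$. Take $\chi\in C_c^\infty(\mathbb R)$ with $\chi(0)=1$, and apply \eqref{eq:Stein} to $\phi(x)=\Psi'(x)\chi(k^{-1}\log x)$. Letting $k\to\infty$, dominated convergence shows that \eqref{eq:Stein} holds for $\phi=\Psi'$. Thus
\[
-\E[\cL\Psi(X)]=\E\big[(T(X)-1)(\ds)^2\Psi(X)\big].
\]
We conclude by Cauchy--Schwarz, Proposition \ref{prop:grad} and \eqref{eq:dual}.
\end{proof}

\begin{theo}\label{thm:HSI}
Let $\alpha,\lambda>0$ and let $X>0$ have finite $J(X)$ and $S^2(X)$. Then
\begin{equation}\label{eq:HSI}
D(X\|\gamma_{\alpha,\lambda})\leq\frac1{2\kappa}\,S^2(X)\log\Big(1+\frac{2J(X)}{\lambda S^2(X)}\Big),
\end{equation}
the right side being $0$ if $S(X)=0$. For every $\alpha>0$, the prefactor $1/(2\kappa)$ cannot be lowered, even among variables with a smooth density, finite moments of all positive orders and mean $\alpha/\lambda$.
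\end{theo}

\begin{rem}
For $\alpha\geq1/2$, \eqref{eq:HSI} is the inequality of \cite{AS} without its two moment conditions. The gamma inequality of \cite[Proposition 4.3]{LNP} uses a different kernel, and the inequalities of \cite{CTW} rest on curvature bounds, which fail here when $\alpha<1/2$. The splitting of the De Bruijn integral in part I below is the argument of \cite{LNP}.
\end{rem}

\noindent\textbf{Proof of Theorem \ref{thm:HSI}, part I: the inequality.}
In Theorem \ref{thm:DB}, use Proposition \ref{prop:Stein} on $(0,u)$ and Proposition \ref{prop:Fisher}(i) on $(u,1)$. This gives
\[
\kappa D(X\|\gamma_\alpha)\leq\frac{S^2}2\big(-u-\log(1-u)\big)+(1-u)J .
\]
Choose $1-u=S^2/(S^2+2J)$, or let $u\to1$ if $S=0$.

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:HSI}, part II: optimality for $\alpha<1/2$.}
We begin with three observations, valid for all $\alpha$. The right side of \eqref{eq:HSI} increases with $S$ and with $J$. The discrepancy $S^2$ is convex in the law, since the conditional expectation of the kernels of the components is a kernel of the mixture. Finally, a smooth positive Lebesgue density $g$ with finite mean has the Stein kernel
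\begin{equation}\label{eq:T}
T(x)=\frac1{\sqrt x\,g(x)}\int_x^\infty\frac{y+m/2}{\sqrt y}\,g(y)\,dy=\int_0^\infty\Big(xe^t+\frac m2\Big)e^{t/2}\,\frac{g(xe^t)}{g(x)}\,dt
\end{equation}
whenever this function is square integrable. For $g=\gamma_\alpha$ it equals $1$.

Now let $\alpha<1/2$, so that $m>0$. For $g=\gamma_{\alpha,\ell}$, formula \eqref{eq:T} gives
\[
T(x)-1=(1-\ell)\int_0^\infty xe^te^{-mt/2}e^{-\ell x(e^t-1)}\,dt,\qquad\text{so}\quad|T-1|\leq\frac{|1-\ell|}\ell .
\]
For $\eta>0$, let $W_\eta$ have density proportional to $w^{\alpha-1}(\eta+w)^{-\alpha}e^{-w}$. For fixed $\eta$ and $\delta\to0$, direct computation gives
\[
D(\delta W_\eta\|\gamma_\alpha)=\alpha\log(1/\delta)+O(1),\qquad J(\delta W_\eta)=O(1/\delta).
\]
The kernel \eqref{eq:T} of $\delta W_\eta$ is
\[
T(\delta w)=\int_0^\infty\Big(\delta we^t+\frac m2\Big)e^{-mt/2}\Big(\frac{\eta+w}{\eta+we^t}\Big)^\alpha e^{-w(e^t-1)}\,dt .
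\]
The term containing $\delta$ contributes a number in $[0,\delta]$. The other term contributes a number $T_\eta(w)\in[0,1]$.

As $\eta\to0$, the normalizing constant of $W_\eta$ diverges, so $W_\eta\to0$ and $W_\eta/\eta\to\infty$ in probability. By dominated convergence, $T_\eta(W_\eta)$ tends in probability to $\frac m2\int_0^\infty e^{-mt/2-\alpha t}dt=m$. Hence
\[
\sigma_\eta:=\E[(T_\eta(W_\eta)-1)^2]\longrightarrow(1-m)^2=4\alpha^2 .
\]
Fix $\varepsilon\in(0,1)$ and $\eta$. Let $X$ have law $(1-\varepsilon)\gamma_{\alpha,\ell}+\varepsilon\,\mathrm{Law}(\delta W_\eta)$, with $\ell$ chosen so that $\E[X]=\alpha$. As $\delta\to0$ we have $\ell\to1-\varepsilon$. By \eqref{eq:mix} and the convexity of $S^2$,
\[
D\geq\varepsilon\alpha\log(1/\delta)-O(1),\qquad J=O(1/\delta),\qquad\limsup S^2\leq\varepsilon\sigma_\eta+\frac{\varepsilon^2}{1-\varepsilon}.
\]
Any admissible prefactor $C$ therefore satisfies $\alpha\leq C(\sigma_\eta+\varepsilon/(1-\varepsilon))$. Letting $\varepsilon$ and $\eta$ tend to $0$ gives $C\geq1/(4\alpha)$.

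\medskip
\noindent\textbf{Proof of Theorem \ref{thm:HSI}, part III: optimality for $\alpha\geq1/2$.}
Let $\nu$ be a probability density that is the square of a smooth function supported in $[-1,1]$. For $\delta<1$, put $\nu_\delta(x)=\delta^{-1}\nu((x-2)/\delta)$.

The functions $1$, $x$ and $v(x)=(x+m/2)/\sqrt x$ are linearly independent on $[1,3]$. So there is $\zeta_\delta\in C_c^\infty((1,3))$, bounded in $C^1$ uniformly in $\delta$, with the same integrals as $\nu_\delta$ against these three functions. For $\varepsilon$ small, independently of $\delta$,
\[
g=\gamma_\alpha+\varepsilon(\nu_\delta-\zeta_\delta)\geq\tfrac12\gamma_\alpha+\varepsilon\nu_\delta
\]
is a probability density with mean $\alpha$. Its kernel \eqref{eq:T} satisfies
\[
(T-1)g=\varepsilon(Q_\delta+\zeta_\delta-\nu_\delta),\qquad Q_\delta(x)=x^{-1/2}\int_x^\infty v(\nu_\delta-\zeta_\delta)\,dy .
\]
Here $Q_\delta$ is supported in $[1,3]$ and uniformly bounded. Hence $S\leq\sqrt\varepsilon+C'\varepsilon$, with $C'$ independent of $\varepsilon$ and $\delta$.

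By \eqref{eq:mix} with $\nu_1=\nu_\delta$, we have $J=O(\delta^{-2})$ and $D\geq\varepsilon\log(1/\delta)-O(1)$ as $\delta\to0$. Any admissible prefactor $C$ thus satisfies $\varepsilon\leq2C(\sqrt\varepsilon+C'\varepsilon)^2$. Letting $\varepsilon\to0$ gives $C\geq1/2$. \qed

\begin{rem}
Optimality in Theorems \ref{thm:LSI} and \ref{thm:HSI} refers to the constants $1/\lambda$ and $1/(2\kappa)$. For $\alpha<1/2$ we have not determined the exact value of $C(\alpha)$, nor the largest number that can replace $e$ in the condition on the mean. We also do not know whether, under that condition, $J$ can be replaced by $\kappa J$ in \eqref{eq:HSI}.
\end{rem}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:Bessel}]
Consider the probability weights
\[
\pi_k(z)=\frac{(z/2)^{2k+\alpha-1}}{k!\,\Gamma(\alpha+k)\,I_{\alpha-1}(z)},\qquad k\geq0 .
\]
Under $\E_r$, the variable $K$ is Poisson with mean $\mu=r^2/2$, and its conditional law given $s$ is $(\pi_k(rs))_k$. The series of $I_\alpha$ gives $z\cR(z)=2\sum_kk\pi_k(z)$. Therefore
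\begin{equation}\label{eq:moments}
\E_r[s^2]=r^2+2\alpha,\qquad\E_r[s\cR(rs)]=r .
\end{equation}
We use the product formula \cite[(10.31.3)]{DLMF}, in which $(\cdot)_k$ is the rising factorial:
\[
I_\nu(z)^2=\sum_{k\geq0}\frac{(2\nu+k+1)_k}{k!\,\Gamma(\nu+k+1)^2}\Big(\frac z2\Big)^{2\nu+2k}.
\]
For $N\geq1$, it shows that the coefficient of $(z/2)^{2\alpha-2+2N}$ in $I_\alpha^2$ is $N/(N-m)$ times the one in $I_{\alpha-1}^2$. Hence
\begin{equation}\label{eq:R2}
\cR^2=\sum_{i+k\geq1}\pi_i\pi_k\,\frac{i+k}{i+k-m}.
\end{equation}
Each fraction is at most $1/\kappa$, which proves (i).

From now on $\alpha<1/2$, so that $0<m<1$ and $\kappa=1-m$. Put
\[
\beta=\frac{m^2}{2\kappa},\qquad d_k=\frac m{k+1}+\beta\,\mathbf 1_{\{k\leq1\}} .
\]
We claim that $\cR^2-1\leq\sum_k\pi_kd_k$. By \eqref{eq:R2}, this amounts to $\sum_{i,k\geq0}M_{ik}\pi_i\pi_k\geq0$, where
\[
M_{ik}=\frac{d_i+d_k}2-\frac m{N-m},\qquad N=i+k .
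\]
Note that $\frac12(\frac1{i+1}+\frac1{k+1})\geq\frac2{N+2}$, that $2m-1\leq m$, and that $\beta\geq m^2/2$. We distinguish four cases.
\begin{itemize}
\item If $N\geq4$, then $M_{ik}\geq\frac{2m}{N+2}-\frac m{N-m}\geq0$.
\item If $N=3$, one index is at most $1$, and $M_{ik}\geq\frac\beta2-\frac{m(2m-1)}{5(3-m)}\geq0$.
\item We have $M_{02}=M_{20}=\frac\beta2-\frac{m(2m-1)}{3(2-m)}\geq\frac{m^2}{4\kappa}-\frac{m^2}{3(1+\kappa)}\geq0$.
\item The remaining entries are $M_{00}=1+m+\beta$, $M_{11}=\beta/(1+\kappa)$ and $M_{01}=M_{10}=-\beta-m/4$. This block is positive definite, because
\[
\frac{1+\kappa}\beta\big(M_{00}M_{11}-M_{01}^2\big)=1-\frac{\kappa(1+\kappa)}8>0 .
\]
\end{itemize}
The claim follows. Put $\rho=\E_r[\cR(rs)^2]$. Taking expectations and using $\mu(1+\mu)\leq e^\mu$, we get
\begin{equation}\label{eq:rho}
\rho-1\leq\E_r[d_K]=m\,\frac{1-e^{-\mu}}\mu+\beta(1+\mu)e^{-\mu}\leq\frac{m+\beta}\mu=\frac{1/\kappa-\kappa}{r^2}.
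\end{equation}
Moreover, the recurrence $I_{\alpha-1}-I_{\alpha+1}=2\alpha I_\alpha/z$ gives $\cR(z)\leq z/\kappa$. With \eqref{eq:moments}, this yields $\rho\leq r^2/\kappa$.

Let $\Lambda$ be the expectation in (ii). Expanding the square with \eqref{eq:moments},
\[
\Lambda=\kappa+2m-r^2+\Big(r-\frac mr\Big)^2\rho=\kappa+\frac{m^2}{r^2}+\Big(r-\frac mr\Big)^2(\rho-1).
\]
If $r^2\leq m$, the first expression and $\rho\leq r^2/\kappa$ give $\Lambda\leq\kappa+2m+m^2/\kappa=1/\kappa$. If $t=m/r^2\leq1$, the second expression and \eqref{eq:rho} give
\[
\Lambda\leq\kappa+mt+(1/\kappa-\kappa)(1-t)^2 .
\]
The right side is convex in $t$, and it equals $1/\kappa$ at $t=0$ and $1$ at $t=1$. So $\Lambda\leq1/\kappa$ in both cases.
\end{proof}

\end{document}
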